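\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[The resolution property away from codimension three]{A short proof of the resolution property away from codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathur and Schr\"oer proved that a reduced, separated, excellent scheme acquires the resolution property once a closed subset of codimension $\geq 3$ is removed. We give a short and elementary proof. Formal neighborhoods and flat descent are replaced by one explicit locally free sheaf, defined by two congruences. In a supplementary section we use the same formula to extend the theorem to all separated noetherian schemes.
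\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A noetherian scheme has the \emph{resolution property} when each of its coherent sheaves receives a surjection from a locally free sheaf of finite rank. Totaro's question \cite[Ques.~1]{Totaro} whether all separated schemes have this property is, as far as we know, still open. The answer is positive for algebraic surfaces, by work of Schr\"oer and Vezzosi in the normal case \cite{SV} and of Gross in general \cite{GrossSurfaces}. In higher dimensions, Gross predicted that any failure can be confined to codimension three \cite[Conj.~2.0.3]{GrossThesis}. Mathur and Schr\"oer confirmed this in the following form.

\begin{maintheorem}[{\cite[Thm.~1]{MS}}]\label{main}
Suppose that the noetherian scheme $X$ is separated, reduced and excellent.
\begin{enumerate}
\item For each $x\in X$ there is an open set $U\subset X$ with the resolution property that contains $x$ and every point of codimension $\leq 2$.
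\item Each coherent sheaf on $X$ is a quotient of a coherent sheaf whose stalks at the points of codimension $\leq 2$ are free.
\end{enumerate}
\end{maintheorem}

\noindent Our purpose is to give a simpler proof. Both parts will follow at once from Theorem~\ref{precise}, in which excellence is weakened to the existence of a dense regular open set.

To explain what changes, we recall the three steps of the original argument.
\begin{enumerate}
\item One finds an affine open set $V$, and an affine open set $D'$ in its complement, such that $X'=V\cup D'$ contains a given finite set of points of codimension two. This rests on a result about affine neighborhoods of codimension one points, which is proved on the normalization and then descended \cite[Sec.~2]{MS}.
\item One shows that $X'$ has the resolution property. For this the formal neighborhood of $D'$ is algebraized, the flat Mayer--Vietoris theorem of Hall and Rydh \cite{HR} turns sheaves into triples of modules, and the triples are resolved \cite[Secs.~3, 4]{MS}.
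\item One pushes resolutions forward from several such $X'$ to $X$. This uses Koll\'ar's coherence criterion, the conditions $S_1$ and $S_2$, and local cohomology. Tensor generators then reduce the problem to a single sheaf \cite[Secs.~5, 6]{MS}.
\end{enumerate}

We keep the open sets $X'$, and the plan of extending from $X'$ across regular points; both ideas are taken from \cite{MS}. The main difference lies in the second step, of which we need only the following consequence.

\begin{maintheorem}\label{intro-zero}
Let $X$ be a separated noetherian scheme, and $V\subset X$ a schematically dense affine open set whose reduced complement $D$ is affine. Then $D$ is the zero set of a section of a locally free sheaf on $X$.
\end{maintheorem}

\noindent The sheaf and its section can simply be written down, see \eqref{lattice}, and local freeness is checked by a change of variables. No completion, algebraization or descent is involved. Working with a section also removes most of the third step. The zero set of any extension of the section is closed, so it contains the closure of $D'$, and there is no surjectivity to restore. For the first step we give a direct argument, using a quasi-affine morphism to the projective line.

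\begin{remark}
The formula \eqref{lattice} leaves enough freedom to dispense with regular points altogether. This gives Theorem~\ref{main} for every separated noetherian scheme (Theorem~\ref{general}), whereas \cite{MS} removes reducedness only in positive characteristic. On the other hand, \cite{MS} also contains results on algebraic spaces, which we do not consider.
\end{remark}

\noindent\textbf{Structure of the paper.} Section~\ref{poles} provides affine neighborhoods, Section~\ref{lattices} proves Theorem~\ref{intro-zero}, and Section~\ref{resolutions} completes the proof of Theorem~\ref{main}. Section~\ref{nonreduced} contains the generalization and is not needed for Theorem~\ref{main}.

\medskip
\noindent\textbf{Notation and conventions.} \emph{All schemes are noetherian and separated.} The noetherian hypothesis is left implicit in \cite[Thm.~1]{MS} and is explicit in the results from which that theorem is deduced. The codimension of a point is the dimension of its local ring, and locally free sheaves have finite rank. We use the following standard facts.
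\begin{enumerate}
\item[(a)] A scheme is affine if its reduction is \cite[Ex.~III.3.1]{Hartshorne}.
\item[(b)] A scheme with a quasi-affine morphism to $\mathbb{P}^1_{\mathbb{Z}}$ has an ample invertible sheaf, so each of its finite subsets lies in an affine open set \cite[Prop.~5.1.12, Cor.~4.5.4]{EGAII}.
\item[(c)] A quasi-coherent sheaf is the filtered union of its coherent subsheaves \cite[Cor.~6.9.9]{EGAI}. Applied to a direct image, this shows that a coherent sheaf on an open subset, together with any given section, extends to a coherent sheaf with a section on the whole scheme.
\item[(d)] If $\sh{I}\subset\OO_X$ is a coherent ideal with zero set $X\smallsetminus V$ and $\sh{F}$ is coherent, then every homomorphism $\OO_V\to\sh{F}|_V$ extends to a homomorphism $\sh{I}^m\to\sh{F}$ for some $m\geq 1$ \cite[Prop.~6.9.17]{EGAI}.
\end{enumerate}

\section{Poles and affine neighborhoods}\label{poles}

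In this section we show that points of codimension one can be added to any finite set that has an affine neighborhood. This is due to Gross for schemes of finite type over a noetherian ring \cite[Sec.~1]{GrossSurfaces}, and to Mathur and Schr\"oer for schemes with noetherian normalization \cite[Sec.~2]{MS}; see also \cite[Tag 09NN]{Stacks} for related valuative arguments. As in \cite{MS} we begin with a function that has a pole, but we use it on $X$ itself rather than on the normalization.

Let $X$ be reduced, $U=\Spec A$ a dense affine open set, and $\zeta\in X\smallsetminus U$ a point of codimension one with local ring $(B,\maxid)$. The punctured spectrum of $B$ consists of generic points of $X$, and its coordinate ring is the total ring of fractions $Q$ of $B$. So there is a restriction map $A\to Q$.

\begin{definition}
A function $h\in A$ has a \emph{pole} at $\zeta$ if $th=1$ in $Q$ for some $t\in\maxid$.
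\end{definition}

In this case $Q=B[1/t]$. Hence if $a\in A$ is a unit in $Q$, then $a^{-1}t^N\in\maxid$ for large $N$, so that $ah^N$ has a pole at $\zeta$ as well.

\begin{lemma}\label{pole}
Let $X$ be reduced and $U=\Spec A$ a dense affine open set. Given finitely many points of codimension one outside $U$, some $h\in A$ has a pole at all of them.
\end{lemma}

\begin{proof}
For each of the points, the integral closure $\overline{B}$ of $B$ in $Q$ is a finite product of one-dimensional semilocal Dedekind domains, by the Krull--Akizuki theorem \cite[Thm.~11.7]{Matsumura}. The maximal ideals of these rings give finitely many discrete valuations $\val_1,\dots,\val_m$, each with a center outside $U$. Since $X$ is separated, none has a second center in $U$. So there are $h_i\in A$ with $\val_i(h_i)<0$.

Choose positive integers $n_1,\dots,n_m$ such that, for each $i$, the negative numbers among the $n_j\val_i(h_j)$ are distinct. This only requires avoiding finitely many hyperplanes. Then $h=\sum h_j^{n_j}$ satisfies $\val_i(h)<0$ for all $i$.

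At each of the points, $h$ is thus a unit in $Q$, and $1/h$ lies in the Jacobson radical of $\overline{B}$. By lying over, it lies in the Jacobson radical $\sqrt{\maxid C}$ of the finite $B$-algebra $C=B[1/h]$. As $C/B$ has finite length, $\maxid^lC\subset\maxid$ for large $l$. Therefore every sufficiently high power of $h$ has the required poles.
\end{proof}

\begin{proposition}\label{affine}
Let $S$ be a finite subset of an affine open set in a scheme $X$, and let $\zeta_1,\dots,\zeta_r\in X$ have codimension $\leq 1$. Then some dense affine open set contains $S\cup\{\zeta_1,\dots,\zeta_r\}$.
\end{proposition}

\begin{proof}
By (a) we may assume that $X$ is reduced. Any affine open set becomes dense after adding small disjoint affine neighborhoods of the missing generic points. So $S$ lies in a dense affine open set $U=\Spec A$, and by induction it suffices to add one point $\zeta\notin U$ of codimension one.

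Let $W$ be an affine open neighborhood of $\zeta$. By prime avoidance, some $a\in A$ vanishes on $U\smallsetminus W$ but at no generic point of $W$. Multiplying $a$ by a high power of the function from Lemma~\ref{pole}, we obtain $h\in A$ that has a pole at $\zeta$ and whose non-vanishing locus $U_h$ lies in $W$.

Write $th=1$ with $t\in\maxid$. Choose an open neighborhood $W'\subset W$ of $\zeta$ on which $t$ is defined, so small that all irreducible components of $W'$ and of $W'\smallsetminus U$ contain $\zeta$. Then $th=1$ on $U\cap W'$, because this holds at the generic points. Moreover $t$ vanishes on $W'\smallsetminus U$, whose only generic point is $\zeta$.

Thus $(1:h)$ and $(t:1)$ glue to a morphism $U\cup W'\to\mathbb{P}^1_{\mathbb{Z}}$. The preimages of the two standard charts are $U$ and $U_h\cup W'\subset W$. Both are quasi-affine, so $S\cup\{\zeta\}$ lies in an affine open set by (b).
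\end{proof}

\section{Lattices}\label{lattices}

In this section we construct the locally free sheaf of Theorem~\ref{intro-zero}. Two familiar ideas are behind the formula. First, a unimodular row can be completed to an invertible matrix once a coordinate is added; a similar stabilization is used in \cite[Sec.~4]{MS}. Second, a lattice with bounded poles along $D$ is determined on a finite thickening of $D$, as in the theory of the affine Grassmannian \cite{BL}. So a unimodular row on such a thickening will be enough.

\begin{proof}[Proof of Theorem~\ref{intro-zero}]
Let $j\colon V\to X$ be the inclusion and put $\sh{A}=j_*\OO_V$. Schematic density means that $\OO_X\subset\sh{A}$, and all products below are formed in $\sh{A}$. Let $\sh{I}\subset\OO_X$ be any coherent ideal with zero set $D$.

If $W\subset X$ is an affine open set, then generators of $\sh{I}(W)$ have no common zero on the affine scheme $V\cap W$. Hence $\sh{I}\sh{A}=\sh{A}$. By (d), the sheaf $\sh{A}$ is the increasing union of the coherent subsheaves $(\OO_X:\sh{I}^c)=\mathcal{H}om(\sh{I}^c,\OO_X)$. We may therefore fix $c\geq 1$ such that $1$ is a section of $\sh{I}\sh{M}$, where $\sh{M}=(\OO_X:\sh{I}^c)\supset\OO_X$. The ideal $\sh{J}=\sh{I}^{2c}$ satisfies
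\begin{equation}\label{bounds}
\sh{J}\sh{M}\subset\sh{I}\qquad\text{and}\qquad\sh{J}\sh{M}^2\subset\OO_X.
\end{equation}

Multiplication $\sh{I}/\sh{J}\otimes\sh{M}/\sh{J}\sh{M}\to\sh{I}\sh{M}/\sh{J}\sh{M}$ is a surjection of coherent sheaves on the closed subscheme defined by $\sh{J}$, which is affine by (a). So there are global sections $f_1,\dots,f_n$ of $\sh{I}/\sh{J}$ and $g_1,\dots,g_n$ of $\sh{M}/\sh{J}\sh{M}$ with
\begin{equation}\label{unimodular}
g\cdot f=\sum g_if_i=1\quad\text{in }\Gamma(X,\sh{I}\sh{M}/\sh{J}\sh{M}).
\end{equation}
Define
\begin{equation}\label{lattice}
\sh{E}=\bigl\{(a,v)\in\sh{M}\oplus\sh{M}^{\oplus n}\ \bigm|\ v+af\in\OO_X^{\oplus n}\ \text{ and }\ g\cdot v\in\OO_X\bigr\}.
\end{equation}
Here $f$ and $g$ stand for local lifts to $\sh{I}^{\oplus n}$ and $\sh{M}^{\oplus n}$. By \eqref{bounds} the two conditions do not depend on the lifts. So $\sh{E}$ is a well-defined $\OO_X$-module, and $s=(1,0)$ is a global section of it.

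To see that $\sh{E}$ is locally free, fix lifts over an affine open set. There $g\cdot f=1-\varepsilon$ with $\varepsilon\in\sh{J}\sh{M}$. Consider the change of variables
\[
w=v+af,\qquad b=a-g\cdot w=a\varepsilon-g\cdot v.
\]
It is an automorphism of $\sh{A}\oplus\sh{A}^{\oplus n}$, with inverse $a=b+g\cdot w$ and $v=w-af$. Note that $a\varepsilon\in\OO_X$ whenever $a\in\sh{M}$, by \eqref{bounds}. So if $(a,v)$ lies in $\sh{E}$, then $(b,w)$ lies in $\OO_X\oplus\OO_X^{\oplus n}$. Conversely, if $(b,w)$ lies in $\OO_X\oplus\OO_X^{\oplus n}$, then $a$ and the entries of $v$ lie in $\sh{M}$, and both $v+af=w$ and $g\cdot v=a\varepsilon-b$ have entries in $\OO_X$. Thus $\sh{E}$ is locally free, with local coordinates $(b,w)$.

In these coordinates $s=(\varepsilon,f)$. All entries belong to $\sh{I}$, so $s$ vanishes along $D$. Over $V$ we have $\sh{E}|_V=\OO_V\oplus\OO_V^{\oplus n}$, and $s=(1,0)$ vanishes nowhere.
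\end{proof}

\section{Locally free resolutions}\label{resolutions}

We now deduce Theorem~\ref{main}, using only the following condition.

\begin{assumption}\label{assumption}
The scheme $X$ is reduced, and it is regular outside a nowhere dense closed subset $\Sigma$.
\end{assumption}

\noindent This holds if $X$ is reduced and excellent, for then the regular locus is open and contains the generic points.

\begin{proposition}\label{ideal}
Let $X$ satisfy Assumption~\ref{assumption}, and let $S$ be a finite subset of an affine open set. Every $y\in X$ has an affine open neighborhood $V$ for which there is a homomorphism of coherent sheaves $\sh{H}\to\OO_X$ such that
\begin{enumerate}
\item the image is an ideal with zero set $X\smallsetminus V$, and
\item the stalks of $\sh{H}$ are free at the points of $S$ and at all points of codimension $\leq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
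The points of $\Sigma$ that have codimension one in $X$ are generic points of $\Sigma$, so they are finite in number. By Proposition~\ref{affine}, some dense affine open set $V$ contains them and $y$. Let $D$ be the reduced complement of $V$.

Now $D\cap\Sigma$ has no points of codimension $\leq 1$ in $X$, so it has only finitely many of codimension two. These have codimension $\leq 1$ in $D$, because $D$ is nowhere dense. By Proposition~\ref{affine} again, some dense affine open set $D'\subset D$ contains them and $S\cap D$. The set $X'=V\cup D'$ is open, since its complement $D\smallsetminus D'$ is closed. It contains $S$ and all non-regular points of codimension $\leq 2$.

Theorem~\ref{intro-zero} gives a locally free sheaf $\sh{E}$ on $X'$ and a section $s$ with zero set $D'$. Using (c), extend them to a coherent sheaf $\sh{G}$ on $X$ and a section $s$ of $\sh{G}$. Let $\sh{H}=\sh{G}^\vee\to\OO_X$ be evaluation at $s$. The zero set of the image is closed, contains $D'$ and misses $V$. So it equals $D$, which proves (1).

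The sheaf $\sh{H}$ is locally free on $X'$. If $z\notin X'$ has codimension $\leq 2$, then $\OO_{X,z}$ is regular and so has global dimension $\leq 2$ \cite[Thm.~19.2]{Matsumura}. Dualizing a presentation of $\sh{G}_z$ exhibits $\sh{H}_z$ as the kernel of a map between finite free modules. Hence $\sh{H}_z$ is free, which proves (2).
\end{proof}

The passage from such ideals to arbitrary sheaves is the argument of \cite[Prop.~2.2]{SV} and \cite[Sec.~1]{GrossSurfaces}.

\begin{theorem}\label{precise}
Let $X$ satisfy Assumption~\ref{assumption}, and let $S$ be a finite subset of an affine open set. There is an open set $U$, containing $S$ and all points of codimension $\leq 2$, such that every coherent sheaf on $X$ is a quotient of a coherent sheaf that is locally free on $U$. Moreover, $U$ has the resolution property.
\end{theorem}

\begin{proof}
Cover $X$ by finitely many affine open sets $V_i$ as in Proposition~\ref{ideal}, and write $\sh{I}_i$ for the image of $\sh{H}_i\to\OO_X$. Let $U$ be the open set where all the $\sh{H}_i$ are locally free. It contains $S$ and the points of codimension $\leq 2$.

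Given a coherent sheaf $\sh{F}$ on $X$, choose finitely many sections generating each $\sh{F}|_{V_i}$. By (d), each of them gives a homomorphism
\[
\sh{H}_i^{\otimes m}\twoheadrightarrow\sh{I}_i^m\longrightarrow\sh{F}
\]
whose image over $V_i$ contains that section. The sum of these homomorphisms is surjective, and its source is coherent and locally free on $U$. Since every coherent sheaf on $U$ extends to $X$ by (c), the scheme $U$ has the resolution property.
\end{proof}

Taking $S=\{x\}$ proves both parts of Theorem~\ref{main}.

\section{Non-reduced schemes}\label{nonreduced}

Regularity served only to extend a locally free sheaf across the codimension two points outside $X'$. In this supplement we achieve the same by adding two terms to the sum \eqref{unimodular}.

\begin{theorem}\label{general}
The conclusions of Proposition~\ref{ideal} and Theorem~\ref{precise} hold for every separated noetherian scheme $X$.
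\end{theorem}

\begin{proof}
Only Proposition~\ref{ideal} needs a new argument.

\smallskip
\emph{Step 1: the open set $X'$.} By Proposition~\ref{affine}, choose a dense affine open set $V$ containing $y$ and the associated points of codimension one. Let $D$ be its reduced complement. At each of the finitely many $\xi\in D$ of codimension one in $X$, pick a non-zero-divisor $t_\xi\in\maxid_\xi$. Let $\sh{I}$ be the intersection of the ideal of $D$ with the ideals of the schematic images of the maps $\Spec(\OO_{X,\xi}/t_\xi)\to X$. It has zero set $D$ and is invertible in codimension $\leq 1$.

There are only finitely many points of codimension two at which $\sh{I}$ is not invertible or which are associated to $\OO_X/\sh{I}$. Choose a dense affine open set $D'\subset D$ containing them and $S\cap D$, and put $X'=V\cup D'$. The points of codimension $\leq 2$ outside $X'$ form a finite set $Z$; they have codimension two in $X$ and one in $D$. For $z\in Z$ write $R=\OO_{X,z}$, and let $P_z$ be its punctured spectrum, which maps to $X'$. Then $\sh{I}_z=tR$ for a non-zero-divisor $t$, and $R/tR$ has positive depth. So $R$ has depth two, and $\Gamma(P_z,\OO)=R$.

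It suffices to find a locally free sheaf $\sh{E}$ on $X'$ that is free on each $P_z$, together with a section whose zero set is $D'$. Indeed, define $\sh{G}$ and $\sh{H}$ as in the proof of Proposition~\ref{ideal}. Then (1) follows as before, and $\sh{H}_z=\operatorname{Hom}_R(\sh{G}_z,\Gamma(P_z,\OO))=\Gamma(P_z,\sh{E}^\vee)$ is free for $z\in Z$.

We may assume that $V$ is schematically dense. For the ideal $\sh{N}$ of its schematic closure is nilpotent and killed by a power of $\sh{I}$, so it vanishes near $Z$. The obstructions to lifting $\sh{E}$ and its section through the thickenings defined by the $\sh{N}^i$ lie in
\[
H^2(X',\mathcal{E}nd(\sh{E})\otimes\sh{N}^i/\sh{N}^{i+1})\quad\text{and}\quad H^1(X',\sh{E}\otimes\sh{N}^i/\sh{N}^{i+1});
\]
see \cite[Thm.~8.5.3]{Illusie} for the former. These groups vanish, because the sheaves live on an affine thickening of $D'$. The construction of Section~\ref{lattices} now applies on $X'$, and we keep its notation. On $P_z$ we have $\sh{M}=t^{-c}\OO$ and $\sh{J}=t^{2c}\OO$.

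\smallskip
\emph{Step 2: sections with large poles.} Let $\sh{T}$ be $\sh{I}/\sh{J}$ or $\sh{M}/\OO$. We claim that for any finite subsets $\Lambda_z\subset\Gamma(P_z,\sh{T})$ there is a section $\mu\in\Gamma(X',\sh{T})$ with $\Lambda_z\subset\OO_{X,z}\,\mu$ for all $z\in Z$.

Let $Y\subset X'$ be the affine closed subscheme defined by $\sh{J}$. The schemes $Y\times_{X'}P_z=\Spec Q_z$ consist of generic points of $Y$ at which $\sh{T}$ is cyclic. Clearing denominators, we find $\mu_0\in\Gamma(Y,\sh{T})$ that generates $\sh{T}$ at all of these points, so $\Gamma(P_z,\sh{T})=Q_z\mu_0$. By Lemma~\ref{pole}, applied to $D'\subset D$, some function on $D'$ has a pole at each $z\in Z$. Lift it to a function $h$ on $Y$. In $Q_z$ we have $h^{-1}=r+e$ with $r\in\maxid_z$ and $e$ nilpotent, and $Q_z=(R/t^{2c})[1/r]$. By the binomial theorem, for each $\lambda\in Q_z$ the element $\lambda h^{-N}$ comes from $R$ for all large $N$. So $\mu=h^N\mu_0$ proves the claim.

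\smallskip
\emph{Step 3: two more terms.} Let $\sh{F}$ be the sheaf defined by the first condition in \eqref{lattice} alone. Then $\sh{E}$ is the kernel of
\[
q\colon\sh{F}\longrightarrow\sh{M}/\OO,\qquad(a,v)\longmapsto g\cdot v=g\cdot w-a(1-\varepsilon).
\]
The relation \eqref{unimodular} survives if we append pairs $(f_i,g_i)$ in which one entry is zero.

First append a pair $(f_0,0)$. By Step 2 we can choose $f_0$ such that on each $P_z$ we have $t=r_0f_0$ and $f_i=r_if_0$ for $1\leq i\leq n$, with $r_0,\dots,r_n\in R$. Then the new sheaf $\sh{F}$ is free on $P_z$, with coordinates
\[
ta+r_0v_0,\qquad t^{c-1}v_0,\qquad v_i-r_iv_0\quad(1\leq i\leq n).
\]
Where $t$ is invertible this is clear, since the substitution is invertible over $R[1/t]$. At the other points of $P_z$, the element $r_0$ is a unit because $t$ generates $\sh{I}/\sh{J}\neq0$, so we may lift $f_0$ to $t/r_0$ and $f_i$ to $r_it/r_0$. The condition on $v+af$ then says that $ta+r_0v_0$ and the $v_i-r_iv_0$ lie in $\OO$. Given this, $a\in\sh{M}$ is equivalent to $t^{c-1}v_0\in\OO$, and implies that all entries of $v$ lie in $\sh{M}$.

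Next append a pair $(0,\mu)$. This replaces $\sh{F}$ by $\sh{F}\oplus\OO$ and $q$ by $(q,\mu)$. Since $Y$ is affine, the image of $\mu$ in $\Gamma(X',\sh{M}/\OO)$ can be prescribed freely. Let $e_k$ be a basis of $\sh{F}|_{P_z}$. By Step 2 we can arrange, in $\Gamma(P_z,\sh{M}/\OO)$ for each $z$, that $t^{-c}\in R\mu$ and that $q(e_k)=r_k'\mu$ with $r_k'\in R$. Then $\mu$ generates $\sh{M}/\OO\cong\OO/t^c$ on $P_z$. Hence the kernel $\sh{E}$ of $(q,\mu)$ is free on $P_z$, with basis consisting of the $(e_k,-r_k')$ and $(0,t^c)$. This is what Step 1 required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} A.~Beauville and Y.~Laszlo, \emph{Conformal blocks and generalized theta functions}, Comm. Math. Phys. \textbf{164} (1994), 385--419.

\bibitem{GrossThesis} P.~Gross, \emph{Vector bundles as generators on schemes and stacks}, Ph.D. thesis, Heinrich-Heine-Universit\"at D\"usseldorf, 2010.

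\bibitem{GrossSurfaces} P.~Gross, \emph{The resolution property of algebraic surfaces}, Compos. Math. \textbf{148} (2012), 209--226.

\bibitem{EGAII} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{8} (1961).

\bibitem{EGAI} A.~Grothendieck and J.~Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Grundlehren Math. Wiss. 166, Springer, 1971.

\bibitem{HR} J.~Hall and D.~Rydh, \emph{Mayer--Vietoris squares in algebraic geometry}, J. Lond. Math. Soc. (2) \textbf{107} (2023), 1583--1612.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{Illusie} L.~Illusie, \emph{Grothendieck's existence theorem in formal geometry}, in: Fundamental algebraic geometry, Math. Surveys Monogr. 123, Amer. Math. Soc., 2005, 179--233.

\bibitem{MS} S.~Mathur and S.~Schr\"oer, \emph{The resolution property holds away from codimension three}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1041--1063. Numbering refers to arXiv:2109.09623.

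\bibitem{Matsumura} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math. 8, Cambridge University Press, 1986.

\bibitem{SV} S.~Schr\"oer and G.~Vezzosi, \emph{Existence of vector bundles and global resolutions for singular surfaces}, Compos. Math. \textbf{140} (2004), 717--728.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.

\bibitem{Totaro} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004), 1--22.

\end{thebibliography}

\end{document}
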